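\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{\Large\textbf{The $\sigma_k$-Yamabe problem on manifolds\\ with umbilic boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct conformal metrics with constant $\sigma_k$-curvature and prescribed constant mean curvature $c\ge0$ on admissible compact manifolds with umbilic boundary, without assuming conformal flatness. Existence and compactness are proved for $4\le n\le 2k+7$, and in all higher dimensions when the Weyl tensor and its derivative have no common zero. For $k=2$ and totally geodesic boundary, existence is proved in every dimension $n\ge4$ with no condition on the Weyl tensor.
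\end{abstract}

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth compact connected manifold with nonempty umbilic boundary, $n\ge4$ and $2\le k\le n$. Its Schouten tensor is
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big),
\]
and $W$ is its Weyl tensor. We write $\nu$ for the inner unit normal and $\tau_g$ for the mean curvature, equal to $1$ for the unit ball. The metric $\hat g=e^{-2u}g$ has mean curvature $e^u(u_\nu+\tau_g)$ and Schouten tensor
\[
A_u=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g .
\]
Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ and $F=(\sigma_k/\binom nk)^{1/k}$. Eigenvalues of $A_u$ are taken with respect to $g$, and $u$ is \emph{admissible} if they lie in $\Gamma_k$. The $\sigma_k$-Yamabe problem with boundary asks for an admissible solution of
\begin{equation}\label{main}
\begin{cases}
F(A_u)=\frac12e^{-2u}&\text{in }M,\\
u_\nu+\tau_g=ce^{-u}&\text{on }\partial M,
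\end{cases}
\end{equation}
where $c\ge0$ is a given constant. A solution can exist only if some metric in the conformal class, which we take to be $g$, satisfies
\begin{equation}\label{adm}
A_g\in\Gamma_k\ \text{ in }M,\qquad \tau_g\ge0\ \text{ on }\partial M .
\end{equation}

On closed manifolds the equation goes back to Viaclovsky \cite{V}. It was solved for $k=2$ in \cite{CGY,GeW,STW}, for locally conformally flat metrics in \cite{GW2,LL1}, and for $k\ge n/2$ in \cite{GV,TW}. Recently Chen, Gao and Wu \cite{CGW1,CGW2} proved existence and compactness up to a dimension $N(k)$ which is sharp for compactness, with $N(k)=2k+7$ for $k\ge28$; for $k=2$ see also \cite{DLWY}. Li and Nguyen \cite{LN2} proved both when $n\ge8$ and $|W|+|\nabla W|>0$.

Much less is known about \eqref{main}, whose study began in \cite{LL3}. Local estimates are the subject of \cite{Cn2,Cn3,JLL,J,Li} and of the paper of He and Sheng \cite{HS}, which is our starting point. Existence has been obtained on locally conformally flat manifolds \cite{Cn2,JLL,LN1}, and in several situations with $k\ge n/2$ \cite{JLL,Cn3,HS1}. For $k<n/2$ we know of no general existence theorem without conformal flatness. We prove two.

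\begin{theorem}\label{t1}
Assume \eqref{adm}, and assume that
\begin{equation}\label{hyp}
n\le 2k+7\qquad\text{or}\qquad |W|+|\nabla W|>0\ \text{ on }M .
\end{equation}
Then \eqref{main} has a smooth admissible solution for every $c\ge0$. Unless $M$ is conformal to the hemisphere, the admissible solutions with $c$ in a given interval $[0,c_0]$ form a compact subset of $C^\infty(M)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $k=2$ and assume \eqref{adm}. Then, in every dimension $n\ge4$, the conformal class contains an admissible metric with constant $\sigma_2$-curvature and totally geodesic boundary.
\end{theorem}

\noindent\textit{Remark.} The second condition in \eqref{hyp} is generic. The two theorems together settle the problem with totally geodesic boundary for all $k$ when $4\le n\le13$. For $k\ge28$, Theorem \ref{t1} covers the whole range $n\le N(k)$ of the closed case. We do not decide what happens when \eqref{hyp} fails and either $k\ge3$ or $c>0$.

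\medskip
The proofs rest on two a priori estimates. In Fermi coordinates, $B_r^+$ denotes the closed half ball and $\Sigma_r$ its flat face. Greek indices are tangential.

\begin{theorem}\label{t3}
Let $\Sigma_3$ be totally geodesic, let $c\ge0$, and let $u\in C^\infty(B_3^+)$ be an admissible solution of
\[
F(A_u)=f(x,u)\ \text{ in }B_3^+,\qquad u_\nu=ce^{-u}\ \text{ on }\Sigma_3 .
\]
Suppose that $ce^{-u}\le\Lambda$, and that $f$ and its first and second derivatives are bounded by $\Lambda$ at the points $(x,u(x))$. Then $|\nabla u|\le C$ in $B_2^+$. If also $f(x,u(x))\ge1/\Lambda$, then $|\nabla^2u|\le C$ in $B_1^+$. Here $C$ depends only on $n$, $\Lambda$, $\|g\|_{C^5}$ and $\|g^{-1}\|_{C^0}$.
\end{theorem}

This is close to the results of \cite{JLL,J,Li,HS}. We include a proof because we need constants which stay bounded as $c\to0$. The main estimate is the following.

\begin{theorem}\label{t4}
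Assume $A_g\in\Gamma_k$, $\tau_g=0$ and \eqref{hyp}, and that $M$ is not conformal to the hemisphere. Given $c_0$, there is $C$ such that $u\ge-C$ for every smooth admissible solution of
\begin{equation}\label{hom}
F(A_u)=\tfrac12e^{-2u}+\theta e^{u}\ \text{ in }M,\qquad u_\nu=ce^{-u}\ \text{ on }\partial M
\end{equation}
with $\theta\ge0$ and $0\le c\le c_0$.
\end{theorem}

The outline of the proof of Theorem \ref{t4} is the one used for closed manifolds in \cite{CGW1}; see also \cite{LN2}. The trace of the equation is tested against the dilation mode of a bubble, and the resulting defect is bounded from below by the positive mass theorem. At the boundary the bubble is a spherical cap, and the quadratic and cubic terms of the metric are no longer separated by parity. We obtain the required signs from a sharp Poincar\'e inequality in one variable and a Gauss--Bonnet identity (Lemma \ref{sign}). For the lower bound we use the conservation law of the linearized Einstein tensor. Theorem \ref{t2} combines the comparison with the Yamabe metric due to Sheng, Trudinger and Wang \cite{STW} with the standard iteration for a difference of convex functionals.

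Section 2 collects background material. In Section 3 we deduce Theorems \ref{t1} and \ref{t2} from the estimates. Theorems \ref{t3} and \ref{t4} are proved in Sections 4 and 5.

\section{Preliminaries}

Parts (a) and (b) of the first lemma are classical, and (c) is the Ricci bound of \cite{GVW}. The vector $(\lambda|i)$ is $\lambda$ with $\lambda_i$ deleted.

\begin{lemma}\label{alg}
Let $\lambda\in\Gamma_k$, $\lambda_1\ge\dots\ge\lambda_n$, and $F_i=\partial F/\partial\lambda_i$.

(a) $F$ is concave, $F\le\sigma_1/n$, $0<F_1\le\dots\le F_n$, $\sum F_i\ge1$, and $\lambda_1\sigma_{k-1}(\lambda|1)\ge\frac kn\sigma_k$.

(b) $(\lambda|i)\in\Gamma_{k-1}$ and $|\lambda|\le\sigma_1$.

(c) $0<\sigma_1-\lambda_i\le\frac{n-1}{n-n/k}\,\sigma_1$.
\end{lemma}

\begin{lemma}\label{red}
Under \eqref{adm} there is an admissible conformal metric with totally geodesic boundary.
\end{lemma}

\pf{Proof.} In a Fermi collar let $u=\delta\tau(x')e^{-t}$, where $\tau=\tau_g$ and $t=x_n/\delta$, and cut $u$ off at a fixed distance from $\partial M$. Then $u_\nu=-\tau$. Up to $O(\delta)$, the tangential block of $A_u-A_g$ is $\tau^2(e^{-t}-\frac12e^{-2t})g_{\alpha\beta}\ge0$, the normal entry is at least $\tau e^{-t}/\delta$, and the mixed entries are $-\tau_\alpha e^{-t}$. Since $\tau\ge0$, we have $|\nabla\tau|^2\le C\tau$. Hence $A_u\ge A_g-C\delta g$. \done

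From now on $A_g\in\Gamma_k$ and $\tau_g=0$. We often use the following remark:
\begin{equation}\label{mp}
\text{if $(u-u')_\nu\ge0$ on $\partial M$, then $A_u\le A_{u'}$ at a maximum of $u-u'$.}
\end{equation}
By the Codazzi equation, $R_{n\alpha\beta\gamma}=0$ along any umbilic boundary of constant mean curvature. For $v=e^u$ the condition $u_\nu=ce^{-u}$ reads $v_n=c$, and so
\begin{equation}\label{bd}
v_{n\alpha}=0,\qquad v_{\alpha\beta n}=O(c)\qquad\text{on }\partial M .
\end{equation}
When $c=0$, this and the Bianchi identity give, on $\partial M$,
\begin{equation}\label{cot}
(A_u)_{n\alpha}=0,\qquad \nabla_n(A_u)_{\alpha\beta}=\nabla_n(A_g)_{\alpha\beta},\qquad g^{\alpha\beta}\nabla_n(A_g)_{\alpha\beta}=0 .
\end{equation}
In particular $\nabla_nA_{\alpha\beta}$ cannot be removed by a conformal change which keeps the boundary totally geodesic. For this reason we do not use \cite[Lemma 5]{HS} or the estimate based on it.

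A \emph{normal polynomial} is a polynomial $H$ with values in trace-free symmetric matrices, vanishing to second order at $0$, which satisfies a gauge condition. On $\R^n$ the condition is $H(x)x=0$. On $\R^n_+$ it is that $H_{in}\equiv0$, and that $\partial_nH=0$ and $H(x)x=0$ on $\{x_n=0\}$. Let $\dot W(H)$ denote the linearized Weyl tensor.

\begin{lemma}\label{chart}
(a) Around each $p\in M$ there are coordinates, with bounds uniform in $p$, in which $e^{2\omega}g=e^h$ with $\omega,h=O(|x|^2)$ and $\tr h=0$. The Taylor polynomial of $h$ of degree $n$ is normal. If $p\in\partial M$, the chart is a half ball, $h_{\alpha n}\equiv0$, and
\begin{equation}\label{hb}
h_{in}=0,\qquad\partial_nh=0\qquad\text{on }\{x_n=0\}.
\end{equation}

(b) \textup{(\cite{B,BC})} If $n\ge6$, $H$ is a normal polynomial of degree at most $(n-2)/2$, and $\dot W(H)=0$, then $H=0$.
\end{lemma}

\pf{Proof of (a).} At interior points take conformal normal coordinates \cite{LP} for a smooth extension of $g$. At boundary points take conformal Fermi coordinates \cite{M}. In these, $\det g-1$ and the mean curvature vanish to an order as high as we wish. In the boundary case, make a conformal change of that order so that $\tau=0$, replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}$ on the boundary, and pass again to Fermi coordinates. In both cases, finally divide the metric by $(\det g)^{1/n}$. These changes do not affect the Taylor polynomial of degree $n$. \done

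\begin{lemma}[\cite{LL2,LL3}; see also \cite{CLL}]\label{liou}
Let $g$ be Euclidean and let $u\in C^2$ be admissible.

(a) If $F(A_u)=\frac12e^{-au}$ on $\R^n$ with $a\le2$, then $a=2$ and $e^u=(1+\lambda^2|x-x_0|^2)/(2\lambda)$.

(b) If $u$ solves \eqref{main} on $\overline{\R^n_+}$, then $e^u=(1+|\lambda(x-x_0)+ce_n|^2)/(2\lambda)$ with $x_0\in\partial\R^n_+$.
\end{lemma}

Part (a) of the next lemma is the positive mass theorem \cite{SY,BW}, applied to the double as in \cite{ABL}. Given (a), part (b) is proved in \cite{E,BC}.

\begin{lemma}\label{pmt}
Suppose that $M$ is not conformal to the hemisphere $S^n_+$.

(a) Let $h=O(|x|^d)$ in the chart at $p$, where $2d>n-2$. Let $G$ be the Neumann Green function of the conformal Laplacian with pole $p$. Then $G^{4/(n-2)}g$, doubled if $p\in\partial M$, is asymptotically flat of order greater than $(n-2)/2$ and has positive mass.

(b) Some conformal metric has $R=n(n-1)$, $\tau=0$ and volume less than $|S^n_+|$.
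\end{lemma}

The last lemma is a directional form of the computation in \cite{Cn1,HS}. For admissible $u$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A_u$. Put $\Phi=F(A_u)$, $\T=\sum F_i$, $U=\nabla^2u+du\otimes du$, and
\[
L\phi=F^{ij}\phi_{ij}+2F^{ij}u_i\phi_j-\T\langle\nabla u,\nabla\phi\rangle .
\]

\begin{lemma}\label{key}
For every unit vector $\xi$,
\[
(LU)(\xi,\xi)\ge\T|\nabla^2u\,\xi|^2+\Phi_{\xi\xi}+2u_\xi\Phi_\xi-C\T\big(1+\Phi+|\nabla u|^2+|U\xi|+\lambda_2\big).
\]
\end{lemma}

\pf{Proof.} With $v=e^u$ we have $\nabla^2v=vU$ and $F(\nabla^2v-\frac{|\nabla v|^2}{2v}g+vA_g)=v\Phi$. Differentiate twice along $\xi$, using concavity and
\[
\Big(\frac{|\nabla v|^2}{2v}\Big)_{\xi\xi}=v|\nabla^2u\,\xi|^2+u_lv_{l\xi\xi}-\tfrac12|\nabla u|^2v_{\xi\xi}.
\]
After commuting derivatives and dividing by $v$, the term $\Phi U(\xi,\xi)$ occurs on both sides and cancels. The curvature terms are bounded by $C\T(1+|\nabla u|+|U\xi|)+C|F^{ij}U_{jl}|$. Finally $\sum F_i|\lambda_i|\le\Phi+2n\T\lambda_2$, because $\lambda_2+\dots+\lambda_n>0$. \done

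The interior version of Theorem \ref{t3} is in \cite{GW1,Cn1}. Once $u$ is bounded in $C^2$ and $F(A_u)$ is bounded below, higher estimates follow from \cite{LT} and Schauder theory. We use these facts along with Theorem \ref{t3} without further comment.

\section{Applications}

For $a>0$ and smooth $\rho>0$, the problem
\begin{equation}\label{good}
F(A_u)=\rho e^{au},\qquad u_\nu=0
\end{equation}
has a unique admissible solution, and its linearization is invertible. Indeed, \eqref{mp} gives uniqueness and $C^0$ bounds, so Theorem \ref{t3} and the continuity method apply, starting from $\rho=F(A_g)$. By \eqref{mp}, $u$ depends continuously on $\log\rho$ in $C^0$.

\pf{Proof of Theorem \ref{t1}.} The hemisphere is conformal to every spherical cap, so we may exclude it. Let $u$ solve \eqref{hom}. At a maximum of $u$, \eqref{mp} gives
\begin{equation}\label{th}
\theta e^{\max u}\le\max F(A_g).
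\end{equation}
By Theorems \ref{t4} and \ref{t3}, $u\ge-C$ and $|\nabla u|\le C$. In particular there is no solution for large $\theta$.

Fix a function $d$ with $d_\nu=1$, and $\delta>0$ with $A_{\delta d}\in\Gamma_k$. At a minimum of $u-\delta d$, either $ce^{-u}\ge\delta$ or $F(A_u)\ge F(A_{\delta d})$. Hence, for some $C_1$,
\begin{equation}\label{alt}
|u|<C_1\ \text{ on }M\qquad\text{or}\qquad|u+\log\theta|<C_1\ \text{ on }M .
\end{equation}
In both cases $\nabla u$ is bounded in every $C^m$ and $F(A_u)$ is bounded below. So the degree of \cite{LLN} for oblique problems is defined for these families and is invariant under the deformations below.

Take $c=0$. For $\theta>0$ the total degree is zero, since there is no solution for large $\theta$. For small $\theta$ the two sets in \eqref{alt} have disjoint closures. In the second, $\tilde u=u+\log\theta$ solves $F(A_{\tilde u})=e^{\tilde u}+\frac12\theta^2e^{-2\tilde u}$. At $\theta=0$ this becomes \eqref{good}, so for $C_1$ large the second set has degree $\pm1$. Thus the first set has nonzero degree. Deform $\theta$ to $0$, and then $c$ to the prescribed value. This proves existence, and the estimates at $\theta=0$ prove compactness. \done

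\pf{Proof of Theorem \ref{t2}.} By Theorem \ref{t1} we may assume that $n\ge12$ and that $M$ is not conformal to $S^n_+$.

\pf{Step 1. The energy.} Let $\mathcal C$ be the set of smooth admissible $u$ with $u_\nu=0$. It is convex, because $\frac12|\xi|^2g-\xi\otimes\xi\in\overline\Gamma_2$ for every covector $\xi$. Put
\[
\mathcal M(u)=4F(A_u)^2e^{-(n-4)u},\qquad \mathcal E(u)=\int_M\mathcal M(u)\,dv_g .
\]
Thus $\mathcal M(u)\,dv_g=c_n\sigma_2(\hat g)\,dv_{\hat g}$ for $\hat g=e^{-2u}g$. The tensor $T=\sigma_1(\hat g)\hat g-A_u$ is positive and divergence free for $\hat g$, and $T_{n\alpha}=0$ on $\partial M$. So $\int\langle T,\hat\nabla^2\phi\rangle\,dv_{\hat g}=0$ whenever $\phi_\nu=0$. Along a segment $u+t\phi$ in $\mathcal C$ this gives
\begin{gather*}
\mathcal E'=-(n-4)\int\mathcal M\phi,\\
\mathcal E''=(n-4)c_n\int T(\hat\nabla\phi,\hat\nabla\phi)\,dv_{\hat g}+(n-4)^2\int\mathcal M\phi^2\ge0 .
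\end{gather*}
Next, $A_u=\hat\nabla^2u+(\frac12|\nabla u|^2g-du\otimes du)+A_g$, and $T$ pairs nonnegatively with $\overline\Gamma_2$. Pair this identity with $T$ and integrate. As $A_g-\eps g\in\Gamma_2$ for some $\eps>0$, we get
\[
C\mathcal E(u)\ge\int\sigma_1(A_u)e^{-(n-4)u}=\int\Big(\frac{n-6}2|\nabla u|^2+\sigma_1(A_g)\Big)e^{-(n-4)u}.
\]
By the Sobolev inequality,
\begin{equation}\label{sob}
\int e^{-qu}\le C\mathcal E(u)^{n/(n-2)},\qquad q=\frac{n(n-4)}{n-2}.
\end{equation}

Let $e^{-2\bar u}g$ be the metric of Lemma \ref{pmt}(b), of volume $V_0<|S^n_+|$. Following \cite{STW}, use \eqref{good} to solve $\mathcal M(u_*)=e^{-n\bar u}$ in $\mathcal C$. At a maximum of $u_*-\bar u$ we have $F(A_{u_*})\le\sigma_1(A_{\bar u})/n=\frac12e^{-2\bar u}$. This forces $u_*\le\bar u$, and therefore
\begin{equation}\label{start}
\mathcal E(u_*)=V_0\le\int e^{-nu_*}.
\end{equation}

\pf{Step 2. A truncated problem.} Fix a smooth nondecreasing function $p$ with $p=1$ on $(-\infty,-2]$ and $p=n$ on $[-1,\infty)$. For small $\delta>0$ set
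\begin{gather*}
f(u)=\exp\Big(-\int_0^up(\delta t)\,dt\Big),\qquad\mathcal G(u)=\int_u^\infty f,\\
I(u)=\frac{\mathcal E(u)}{n-4}-\int_M\mathcal G(u).
\end{gather*}
In this step constants may depend on $\delta$. By \eqref{start}, $I(u_*-1)<0$, and $I(u_*+t)\le I_0:=(\frac1{n-4}-\frac1n)V_0$ for $t\ge-1$.

Starting from $u_0=u_*+t$, define $u_{m+1}\in\mathcal C$ by $\mathcal M(u_{m+1})=f(u_m)$. Convexity of $\mathcal E$ gives
\begin{equation}\label{dec}
I(u_m)-I(u_{m+1})\ge\int\big[\mathcal G(u_{m+1})-\mathcal G(u_m)-\mathcal G'(u_m)(u_{m+1}-u_m)\big]\ge0 .
\end{equation}
Since $\mathcal E(u_{m+1})=\int f(u_m)$, both $\mathcal E(u_m)$ and $I(u_m)$ are continuous in $t$. Since $f,\mathcal G\le Ce^{-qu}$, \eqref{sob} yields $e_0>0$ such that $\mathcal E(u_m)<e_0$ implies $\mathcal E(u_{m+1})<e_0$ and $I(u_m)>0$. Hence the sets
\[
\{t:\ I(u_m)<0\text{ for some }m\},\qquad\{t:\ \mathcal E(u_m)<e_0\text{ for some }m\}
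\]
are disjoint, nonempty and open in $[-1,\infty)$. Choose $t$ in neither of them.

We show that this sequence is compact. As $f\le Ce^{-u}$, \eqref{mp} gives $-(n-4)\min u_{m+1}\le C-\min u_m$. So $u_m\ge-C$. As $\int f(u_m)\ge e_0$, we then have $u_m\le C$ on a set of measure at least $1/C$. The function $e^{-(n-2)u_m/2}$ is a Neumann supersolution of the conformal Laplacian, so the weak Harnack inequality gives $|u_m|\le C$.

For $u=u_{m+1}$ let $K=\tr U+C_0\ge1$, and put $K_{m+1}=\max K$. Admissibility makes $K$ comparable with $1+|\nabla^2u|$ and gives $|\nabla u|^2\le CK$. On $\partial M$ we have $\partial_\nu\sigma_2(A_u)=0$. Let $A^\top$ be the tangential block of $A_u$. By \eqref{cot}, $K_\nu=\nabla_n(A_u)_{nn}$ and
\[
(\tr A^\top)K_\nu=(A^\top)^{\alpha\beta}\nabla_n(A_g)_{\alpha\beta}.
\]
Moreover $2\sigma_1\tr A^\top\ge2\sigma_2+|A^\top|^2\ge|A^\top|/C$, since $\sigma_2\ge1/C$. So $|K_\nu|\le CK$. If $d_\nu=1$ and $C'$ is large, $e^{C'd}K$ therefore has its maximum in the interior. There Lemma \ref{key}, summed over an orthonormal basis, gives
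\[
K_{m+1}^2\le C\big(K_m+K_{m+1}^{3/2}\big).
\]
Hence $u_m$ is bounded in $C^2$, and then in every $C^l$. By \eqref{dec}, $u_{m+1}-u_m\to0$. A subsequence thus converges to some $u_\delta\in\mathcal C$ with
\begin{equation}\label{ud}
\mathcal M(u_\delta)=f(u_\delta),\qquad0\le I(u_\delta)=\int\Big(\frac f{n-4}-\mathcal G\Big)(u_\delta)\le I_0 .
\end{equation}

\pf{Step 3. Removing the truncation.} Let $\delta\to0$. The equation is $F(A_{u_\delta})=\Psi(u_\delta)$, where
\[
\log(4\Psi(u)^2)=\delta^{-1}\Pi(\delta u),\qquad\Pi(t)=\int_t^0(p-n+4).
\]
The derivatives of $\Psi$ are bounded by multiples of $\Psi$, uniformly in $\delta$. Also $\mathcal G(u)/f(u)=1/p(\delta u)+o(1)$, uniformly in $u$. The concave function $\Pi$ has two zeros, $0$ and $t_*<0$, and $p(t_*)<n-4$.

Suppose that $\max\Psi(u_\delta)=\frac12\ell^{-2}\to\infty$, the maximum being attained at $x_\delta$. Rescale distances by $\ell^{-1}$. By Theorem \ref{t3}, a subsequence of $u_\delta-u_\delta(x_\delta)$ converges to a solution of $F(A_u)=\frac12e^{-(p_\infty-n+4)u/2}$, where $p_\infty=\lim p(\delta u_\delta(x_\delta))$. The limit lives on $\R^n$, or on a half space with $u_\nu=0$, in which case we reflect it. By Lemma \ref{liou}(a), $p_\infty=n$ and the limit is a sphere or a hemisphere.

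In particular $\Psi'(u_\delta(x_\delta))<0$. As the range of $u_\delta$ is an interval, $x_\delta$ is a minimum point, and so $p(\delta u_\delta)\to n$ uniformly. At $x_\delta$ we have $\ell^nf=(e^{nu}f)^{1-n/4}\ge1$. Thus $\liminf\int f(u_\delta)\ge|S^n_+|$, which gives
\[
\liminf I(u_\delta)\ge\Big(\frac1{n-4}-\frac1n\Big)|S^n_+|>I_0,
\]
contrary to \eqref{ud}.

So $\Psi(u_\delta)$ is bounded, and hence so is $|\nabla u_\delta|$. At a minimum of $u_\delta$ we have $\Psi(u_\delta)\ge\min F(A_g)$. Therefore $\Pi(\delta u_\delta)\to0$, and along a subsequence $\delta u_\delta$ tends uniformly to $t_*$ or to $0$. The first case gives $I(u_\delta)<0$, which is excluded. In the second, $f(u_\delta)=e^{-nu_\delta}$ for small $\delta$, and $u_\delta$ solves \eqref{main} with $c=0$. \done

\section{Proof of Theorem \ref{t3}}

\pf{Step 1.} We prove that
\begin{equation}\label{s1}
|\nabla u|^2+\lambda_2+\dots+\lambda_n\le C\qquad\text{in }B_2^+ .
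\end{equation}
Let $N=N_0/(x_n^2+\delta^2)$. Here $N_0\ge1$ will be fixed below, and $\delta$ is so small that $N>2\max|U|$ on $\Sigma_3$. No constant will depend on $\delta$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $U-N\,dx_n^2$, and let $\Theta=\mu_1+\dots+\mu_{n-1}$. By interlacing, $\mu_a\ge\lambda_{a+1}+\frac12|\nabla u|^2-C$ for $a<n$. Hence
\begin{equation}\label{int}
\Theta\ge\lambda_2+\dots+\lambda_n+\tfrac{n-1}2|\nabla u|^2-C .
\end{equation}
It suffices to bound $\eta^2e^{px_n}\Theta$, where $p=\Lambda+1$ and $\eta$ is a radial cutoff equal to $1$ on $B_2^+$. Suppose that its maximum is large and is attained at $x_0$.

The function $\Theta$ is at least the tangential trace of $U$, with equality on $\Sigma_3$ by \eqref{bd}. Also by \eqref{bd}, the normal derivative of that trace is at least $-\Lambda\Theta-C$. So $x_0$ is an interior point.

Extend orthonormal eigenvectors $\xi_1,\dots,\xi_{n-1}$ at $x_0$ by radial parallel transport, and put $s_a=dx_n(\xi_a)$. We may replace $\Theta$ by $\sum_a(U(\xi_a,\xi_a)-Ns_a^2)$, which touches it from below. Let $P=1+\sum|U\xi_a|$. Since $\mu_1\le P$, $\Theta>0$ and $U\xi_a=\mu_a\xi_a+Ns_a\partial_n$, we have
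\[
|\mu_a|+|\nabla u|^2+\lambda_2+N|s_a|\le CP .
\]
By \eqref{int}, $\sum\nabla^2u(\xi_a,\xi_a)\ge\frac{n-3}2|\nabla u|^2-C$. As $n\ge4$, it follows that $P\le C(1+\sum|\nabla^2u\,\xi_a|)$.

Because $\Sigma_3$ is totally geodesic, $|\nabla s_a|\le Cx_n$ and $|\nabla^2s_a|\le C$ at $x_0$. Moreover
\[
Nx_n^2\le N_0,\quad x_n|N'|\le2N,\quad|N'|\le2N^{3/2}N_0^{-1/2},\quad|N''|\le6N^2/N_0 .
\]
Thus $|L(Ns_a^2)|\le C\T(N_0^{-1/2}P^2+P^{3/2}+N_0)$. For $N_0$ large, Lemma \ref{key} gives $L\Theta\ge\T(P^2/C-C)$. At the maximum, however, $L\Theta\le C\T P(\eta^{-2}+\eta^{-1}P^{1/2})$. So $\eta^2P\le C$, and \eqref{s1} follows.

\pf{Step 2.} Now let $f\ge1/\Lambda$. As in \cite{LTU,JLL}, we estimate the double normal derivative by a barrier. After adding a constant to $u$ and rescaling $c$, we may assume that $v=e^u$ is bounded above and below in $B_2^+$. Let $K(r)=1+\max_{B_r^+}|\nabla^2u|$. Fix $1\le r<r+\delta\le2$ and put $K=K(r+\delta)$.

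We have $\sigma_{k-1}(\lambda)\le CK$. This is clear for $k=2$. For $k\ge3$ it holds because \eqref{s1} and Lemma \ref{alg}(b) bound $\lambda_2,\dots,\lambda_n$. So Lemma \ref{alg}(a) gives $F^{nn}\ge F_1\ge\T/(CK^2)$.

Let $w=v_n-c$ and $L_0\phi=F^{ij}\phi_{ij}-\T\langle\nabla u,\nabla\phi\rangle$. Differentiating the equation for $v$ once gives $|L_0w|\le C\T(1+Kx_n)$. For $x_0\in\Sigma_{r+\delta/2}$ we claim that
\begin{equation}\label{bar}
w\le b(x_n)+C_0\delta^{-2}|x-x_0|^2\qquad\text{for }|x-x_0|\le\delta/2,
\end{equation}
where
\[
b(0)=0,\qquad b'(t)=\beta\big(1+e^{-\beta^2\delta^2t/C_1}\big),\qquad\beta=C_2\delta^{-4/3}K^{2/3},
\]
and $C_0,C_1,C_2$ are chosen large in this order. The choice of $C_0$ ensures \eqref{bar} on the boundary of the half ball. At a positive interior maximum of the difference, $u_n=(w+c)/v\ge\beta x_n/C$; here we use $c\ge0$. Hence
\[
-C\T(\delta^{-2}+Kx_n)\le L_0b\le b''F^{nn}+b'\T(Cx_n-\beta x_n/C).
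\]
Since $\beta^2\ge C_2^2K$, this gives $|b''|K^{-2}+\beta^2x_n\le C\delta^{-2}$ with $C$ independent of $C_1,C_2$. Take $C_1$ to be this $C$. Then $|b''|\ge\beta^3\delta^2/(eC_1)$, so $C_2^3\le eC_1^2$. This is false for large $C_2$, which proves \eqref{bar}. Consequently $v_{nn}(x_0)\le2\beta$.

By Step 1, $\tr U\le C\beta$ on $\Sigma_{r+\delta/2}$. Let $\eta$ be a cutoff between $B_r^+$ and $B_{r+\delta/2}^+$. At an interior maximum of $\eta^2\tr U$, Lemma \ref{key} summed over a basis gives $\eta^2\tr U\le C\delta^{-2}$. Therefore
\[
K(r)\le C\delta^{-2}K(r+\delta)^{2/3}\le\tfrac12K(r+\delta)+C\delta^{-6}.
\]
The usual iteration over $r$ gives $K(1)\le C$. \done

\section{Proof of Theorem \ref{t4}}

We first study the model bubble. Let $\Omega$ be $\R^n_+$ or $\R^n$. In the second case put $c=0$ and omit all boundary terms. Set
\begin{gather*}
V=\tfrac12(1+|y+ce_n|^2),\qquad\gamma=V^{-2}dy^2,\qquad s=|y|,\qquad X=y^i\partial_i,\\
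z=\frac{XV}V-1=\frac{s^2-1-c^2}{2V}.
\end{gather*}
Then $(\overline\Omega\cup\{\infty\},\gamma)$ is the unit sphere, or a cap in it with boundary mean curvature $c$. Norms, covariant derivatives and integrals refer to $\gamma$, and $\oint$ is taken over $\partial\Omega$. We have
\[
z(\infty)=1,\qquad\mathcal L_X\gamma=-2z\gamma,\qquad\nabla^2z=-z\gamma,\qquad z_\nu+cz=0 .
\]
The kernel of the form
\[
\mathfrak b(\phi)=\int(|\nabla\phi|^2-n\phi^2)-c\oint\phi^2
\]
is spanned by $z$ and the functions $y_i/V$, with $i<n$ for the cap. To see this on the cap, separate variables in polar coordinates about its centre. First harmonics have the positive radial solution $\sin r$, while the radial solution $\cos r$ violates the boundary condition. This also shows that $\mathfrak b\ge0$ on functions with no radial part.

Let $h$ be a trace-free symmetric matrix function satisfying \eqref{hb}. The metric $\gamma_h=V^{-2}e^h$ has the same volume element, area element and unit normal as $\gamma$. Its boundary is umbilic with $\tau=c$. Writing $J=R/(2(n-1))$, we have
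\begin{equation}\label{J}
J(\gamma_h)=V^2J(e^h)+V\partial_i\big((e^{-h})_{ij}\partial_jV\big)-\tfrac n2(e^{-h})_{ij}\partial_iV\partial_jV .
\end{equation}
Put $\|h\|=\sum_{l\le2}(1+s)^l|\partial^lh|$, a function of $y$. The terms $J_i(h)$ of order $i$ in the expansion of \eqref{J} in $h$, and the corresponding remainders, are $O((1+s)^2\|h\|^i)$. Regarding $h$ as an endomorphism, $2(n-1)J_1(h)=\operatorname{div}\operatorname{div}h$. By \eqref{hb}, $h\nu=0$ and $(\operatorname{div}h)(\nu)=0$ on $\partial\Omega$. So if $h$ or $\phi$ has compact support,
\begin{equation}\label{J1}
2(n-1)\int\phi J_1(h)=\int\langle h,\nabla^2\phi\rangle .
\end{equation}
Let $\dot A(h,\psi)=\nabla^2\psi+\psi I+\dot A(h,0)$ be the derivative at $t=0$ of the Schouten endomorphism of $e^{-2t\psi}\gamma_{th}$.

Suppose that $H$ satisfies \eqref{hb} and is either compactly supported or a polynomial of degree at most $(n-4)/2$. Then $\int(1+s)^2\|H\|^2<\infty$, and radial cutoffs of $H$ converge to $H$ in this norm. By Hardy's inequality and \eqref{J1}, $J_1(H)$ is a bounded functional on $W^{1,2}$ which annihilates the kernel of $\mathfrak b$. Hence there is $\phi\in W^{1,2}$ with
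\begin{equation}\label{lin}
\Delta\phi+n\phi+J_1(H)=0,\qquad\phi_\nu+c\phi=0 .
\end{equation}
Define
\begin{align*}
Q(H)&=\tfrac12\mathfrak b(\phi)-\frac1{n-2}\int J_2(H),\\
\mathcal B(H,\phi)&=\int z\Big(J_2(H)-\frac{n-2}2|\nabla\phi|^2-n\phi^2\Big)+\int H(\nabla\phi,\nabla z)-\frac c2\oint z\phi^2 .
\end{align*}
The quadratic form $Q$ does not depend on the choice of $\phi$. We write $Q(\cdot,\cdot)$ for its polarization, and $XH=y^i\partial_iH$.

\begin{lemma}\label{Q}
$\mathcal B(H,\phi)=-2Q(H,XH)$, and $Q(H)\ge0$.
\end{lemma}

\pf{Proof.} By approximation we may assume that $H$ has compact support. The metric $\gamma$ is a critical point of
\[
\mathcal Y(g)=\frac1{n-2}\Big(\int J(g)\,dv_g+\oint\tau_g\,dS_g\Big)-\frac12\mathrm{Vol}(g)-\frac c{n-1}\mathrm{Area}(g).
\]
The coefficient of $t^2$ in $\mathcal Y(e^{-2t\psi}\gamma_{tH})$ is $\frac1{n-2}\int J_2(H)-\int\psi J_1(H)+\frac12\mathfrak b(\psi)$. It is stationary at $\psi=\phi$, with value $-Q(H)$.

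A dilation leaves $\mathcal Y(e^{-2\psi}\gamma_h)$ unchanged, and moves $(h,\psi)$ with velocity $(Xh,\,z+X\psi)$. Evaluate this derivative at $(tH,t\phi)$. The variation of $h$ contributes $-2t^2Q(H,XH)+O(t^3)$. The variation $\dot\psi=z+X\psi$ contributes
\begin{multline*}
-\int e^{-(n-2)\psi}\Big(\Delta_{\gamma_h}\psi-\frac{n-2}2|\nabla\psi|^2_{\gamma_h}+J(\gamma_h)-\frac n2e^{-2\psi}\Big)\dot\psi\\
-\oint e^{-(n-2)\psi}(\psi_\nu+c-ce^{-\psi})\dot\psi,
\end{multline*}
which is $-t^2\mathcal B+O(t^3)$ by \eqref{lin}. This proves the first assertion.

For the second (compare \cite{BC,CS}), project $H$ orthogonally in $L^2$ onto the trace-free parts of the tensors $\mathcal L_Y\gamma$ with $Y$ tangent to the boundary. The remainder $Z$ is trace free and divergence free, and $Z_{n\alpha}=0$ on the boundary. By diffeomorphism invariance, $-Q(H)$ is the stationary value of
\begin{equation}\label{stat}
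\psi\mapsto\tfrac12\mathcal Y''(Z)-\oint\dot\tau\psi+\tfrac12\mathfrak b(\psi),
\end{equation}
where $\dot\tau$ is the variation of $\tau$ along $Z$.

In an orthonormal frame the shape operator varies by $-\frac12(\nabla_\nu Z_{\alpha\beta}+cZ_{nn}\delta_{\alpha\beta})$. This is a multiple of $\delta_{\alpha\beta}$, since $Z$, like $H$, preserves umbilicity. Together with $\operatorname{div}Z=0$ this gives
\[
\nabla_\nu Z_{nn}=ncZ_{nn},\qquad\nabla_\nu Z_{\alpha\beta}=-\frac{nc}{n-1}Z_{nn}\delta_{\alpha\beta},\qquad\dot\tau=\frac{cZ_{nn}}{2(n-1)} .
\]
The second variation formula now yields
\begin{align*}
2(n-1)(n-2)\mathcal Y''(Z)&=-\frac12\int\langle\nabla^*\nabla Z+2Z,Z\rangle-(n-2)\oint\dot\tau Z_{nn}\\
&=-\frac12\int(|\nabla Z|^2+2|Z|^2)-\frac{(n+2)c}2\oint Z_{nn}^2\le0 .
\end{align*}
Integrating $\operatorname{div}(Z\nabla\cos r)=0$ shows that $\oint\dot\tau=0$. So on the cap a stationary point $\psi$ of \eqref{stat} has no radial part, and $\mathfrak b(\psi)\ge0$. On the sphere $\mathfrak b(\psi)=0$. In both cases the stationary value $\frac12\mathcal Y''(Z)-\frac12\mathfrak b(\psi)$ is nonpositive. \done

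\begin{lemma}\label{sign}
Let $H\ne0$ be a normal polynomial of degree at most $\min\{3,\frac{n-4}2\}$, and let $\phi$ solve \eqref{lin}.

(a) $Q(H,XH)\ge0$.

(b) If $E=\dot A(H,\phi)$ is in $L^2$, then $\int z|E|^2>0$.
\end{lemma}

\pf{Proof.} (a) If $H$ is homogeneous, this follows from Lemma \ref{Q}. On $\R^n$ the terms of degrees $2$ and $3$ are orthogonal by parity. On $\R^n_+$, with $y=(y',y_n)$, a normal polynomial of degree at most $3$ has the form
\[
H=\overline W_{\alpha\mu\beta\lambda}y_\mu y_\lambda+H_{\rm odd}+y_n^2S_2+y_n^3S_3 .
\]
Here $\overline W$ is an algebraic Weyl tensor on $\R^{n-1}$, $H_{\rm odd}$ is cubic and odd in $y'$, and $S_2,S_3$ are trace-free tangential matrices. By parity and Schur's lemma, the first term, the second term and the sum of the last two are mutually orthogonal for every $O(n-1)$-invariant quadratic form. Expanding $S_2,S_3$ in an orthonormal basis, we are reduced to
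\begin{equation}\label{fS}
H=f(y_n)S,\qquad|S|=1,\qquad f\in\operatorname{span}\{f_2,f_3\},\qquad n\ge10,
\end{equation}
where $f_i=y_n^i$. From \eqref{J},
\[
J_1=\frac n2fS(y,y),\qquad J_2=-\frac{V^2f'^2}{8(n-1)}+\frac{f^2}2\Big(V-\frac n2|Sy|^2\Big).
\]
Let $t=y_n+c$ and $\varpi=\int V^{2-n}dy'$, a multiple of $(1+t^2)^{-(n-3)/2}$. Put $\mu=\varpi/(1+t^2)$ and
\[
K(f)=\int_c^\infty f'^2\varpi\,dt,\qquad P(f)=2(n-3)\int_c^\infty f^2\mu\,dt .
\]
Differentiating $\varpi$ gives $\int V^{1-n}dy'=\frac{n-3}{n-2}\mu$. Integration by parts in $y'$ gives
\begin{gather*}
\int|Sy|^2V^{-n}dy'=\frac1{n-1}\int V^{1-n}dy',\\
\int S(y,y)^2V^{-l-2}dy'=\frac2{l(l+1)}\int V^{-l}dy'.
\end{gather*}
Hence $-8(n-1)\int J_2=K(f)-P(f)$.

The function $\phi_0=S(y,y)/(2V)$ solves \eqref{lin} for $f=1$. Put $\rho_0=\phi_0J_1(S)=nS(y,y)^2/(4V)\ge0$. For $q=q(|y'|,y_n)$ we have $\mathfrak b(q\phi_0)=\int(\phi_0^2|\nabla q|^2+\rho_0q^2)$. By symmetry $\phi$ may be taken of the form $q\phi_0$, and it maximizes $2\int J_1(H)\psi-\mathfrak b(\psi)$ among such functions. So
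\[
\mathfrak b(\phi)=\int\rho_0f^2-\inf_q\int\big(\rho_0(f-q)^2+\phi_0^2|\nabla q|^2\big).
\]
For $q=q(y_n)$, the formulas above show that $4(n-1)(n-2)$ times $\int\rho_0q^2$ is $P(q)$, and the same multiple of $\int\phi_0^2|\nabla q|^2$ is $2K(q)$. Thus $\tilde Q(f)=8(n-1)(n-2)Q(fS)$ satisfies
\begin{equation}\label{two}
K(f)-P(f-q)-2K(q)\le\tilde Q(f)\le K(f).
\end{equation}

Let a bar denote the mean with respect to $\mu\,dt$ on $[c,\infty)$. We claim that
\begin{equation}\label{poin}
\int(f-\bar f)^2\mu\le\frac{K(f)}{2(n-4)} .
\end{equation}
By Hoeffding's covariance formula, $\int(f-\bar f)\zeta\mu=\iint\kappa(t,t')f'(t)\zeta'(t')$ with a symmetric kernel $\kappa\ge0$. Take $\zeta=(n-4)t^2-1$, for which $\int_t^\infty\zeta\mu=t\varpi$. Since $c\ge0$, we have $\bar\zeta\ge0$ and $\zeta'>0$ on $(c,\infty)$. Hence
\[
\int\kappa(t,t')\zeta'(t')\,dt'=\int_t^\infty(\zeta-\bar\zeta)\mu\le t\varpi .
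\]
By the Cauchy--Schwarz inequality, the left side of \eqref{poin} is at most $\int f'^2t\varpi/\zeta'$, which proves the claim.

As $n\ge10$, we get $P(f-\bar f)\le\frac76K(f)$. With $q=\bar f+\frac7{19}(f-\bar f)$, \eqref{two} becomes
\[
\tfrac5{19}K\le\tilde Q\le K .
\]
For $l>0$ and $y_n\ge0$, the weight $(1+(y_n+c)^2)^{-l}$ is a completely monotone function of $y_n^2$. It is therefore a positive mixture of the Gaussians $e^{-\lambda y_n^2}$. By Cauchy--Schwarz its moments on $[0,\infty)$ obey the Gaussian bounds
\begin{equation}\label{mom}
M_1^2\le\frac2\pi M_0M_2,\qquad M_3^2\le\frac8{3\pi}M_2M_4 .
\end{equation}
Since $\frac8{3\pi}<(\frac{12}{13})^2$, we have $K(f_2+\lambda f_3)\le25K(f_2-\lambda f_3)$ for all real $\lambda$. Thus $\tilde Q(f_2+\lambda f_3)\le95\,\tilde Q(f_2-\lambda f_3)$. Writing $Q_{ij}=\tilde Q(f_i,f_j)$ and taking $\lambda^2=Q_{22}/Q_{33}$, we get
\[
Q_{23}^2\le\Big(\frac{47}{48}\Big)^2Q_{22}Q_{33}<\frac{24}{25}Q_{22}Q_{33}.
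\]
This says that $2Q_{22}a_2^2+5Q_{23}a_2a_3+3Q_{33}a_3^2$ is positive definite, which proves (a).

(b) Let $\mathcal R$ be the derivative of the curvature operator along $e^{-2t\phi}\gamma_{tH}$. It satisfies both Bianchi identities. Its Weyl part is $\dot W=\dot W(H)$ and its Schouten part is $E$, with $\tr E=0$. The Lovelock tensor
\[
\mathcal P^i_j=\delta^{iabcd}_{jpqrs}\mathcal R^{pq}_{ab}\mathcal R^{rs}_{cd}
\]
is therefore symmetric and divergence free. Its trace is a positive multiple of $|\dot W|^2-4(n-2)(n-3)|E|^2$. To first order the boundary remains umbilic with $\tau=c$, so $\mathcal R_{n\alpha\beta\gamma}=0$ and hence $\mathcal P_{n\alpha}=0$ there. Integrating $\operatorname{div}(\mathcal PX)=-z\tr\mathcal P$ gives
\[
\Big|\int_{s<R}z\big(|\dot W|^2-4(n-2)(n-3)|E|^2\big)\Big|\le\frac CR\int_{s=R}(|\dot W|^2+|E|^2).
\]
Let $d$ be the degree of $H$. Along a sequence $R\to\infty$, the right side is $O(R^{2d+4-n})+o(1)$, which is bounded. Hence $\dot W\in L^2$, and Lemma \ref{chart}(b) forces $2d+4<n$. The right side therefore tends to zero, and
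\[
4(n-2)(n-3)\int z|E|^2=\int z|\dot W|^2=\frac2{n-4}\int\langle\dot W(H),\dot W(XH)\rangle .
\]
The last equality is an integration by parts in Euclidean terms, using $zV^{4-n}=-\frac1{n-4}X(V^{4-n})-V^{4-n}$.

The last integral is positive for homogeneous $H$, by Lemma \ref{chart}(b). As in (a), only \eqref{fS} remains. There $\int|\dot W|^2$ is a positive multiple of $\int f''^2(1+t^2)^{-(n-7)/2}dt$. Positivity follows from the first bound in \eqref{mom}, because $2/\pi<24/25$. \done

\pf{Proof of Theorem \ref{t4}. Step 1. The bubble.} Suppose that $u_j$ solves \eqref{hom} with parameters $\theta_j,c_j$, and that $\min u_j\to-\infty$. We pass to subsequences freely and usually omit $j$. Rescale at a minimum point. By \eqref{th}, Theorem \ref{t3} and Lemma \ref{liou}, the metrics $\hat g=e^{-2u}g$ converge smoothly on compact sets to a cap or a sphere.

For a cap, let $p_j\in\partial M$ be the nearby local minimum of $u|_{\partial M}$, and put $\delta_j=1$. For a sphere, let $p_j$ be the minimum point, and put $\delta_j=\min\{1,\operatorname{dist}(p_j,\partial M)\}$. Use the chart of Lemma \ref{chart} at $p_j$, dilated by $\eps^{-1}$, where $e^{u(p_j)}=\eps V(0)$. For the cap, $V$ is formed with $c=c_j$. Then
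\[
\hat g=e^{-2\psi}\gamma_h\quad\text{on }\{s\le2R\},\qquad R=r_0\delta_j/\eps\to\infty,
\]
where $r_0$ is a small fixed number. Here $\|h\|\le Cr_0^2(1+s)^2/R^2$ and $\psi\to0$ in $C^\infty_{loc}$. At the origin $\psi$ vanishes, as does its gradient (the tangential gradient, for the cap).

Let $\rho=J(\hat g)-\frac n2$. By Lemma \ref{alg}(a), $\rho\ge n\theta e^{3u}\ge0$. The transformation laws for $J$ and $\tau$ read
\begin{equation}\label{trace}
\Delta_{\gamma_h}\psi+n\psi+J(\gamma_h)-\frac n2=\N_0,\qquad\psi_\nu+c\psi=\N_1,
\end{equation}
where
\begin{align*}
\N_0&=\rho e^{-2\psi}+\frac{n-2}2|\nabla\psi|_{\gamma_h}^2+\frac n2(e^{-2\psi}-1+2\psi)\ge0,\\
\N_1&=c(e^{-\psi}-1+\psi)\ge0 .
\end{align*}
Let $d\N=\N_0\,dv+\N_1\,dS$. Let $\chi=\chi_0(s/R)^2$, where $\chi_0$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
D=\min\big\{3,\max\{1,\lfloor(n-2k)/2\rfloor\}\big\},
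\]
so that $n\ge2D+4$ if $D\ge2$. Let $H_j$ be the Taylor polynomial of $h$ of degree $D$ in $y$, and let $b$ be the norm of its coefficients. Define
\[
a^2=b^2+\int\chi\,d\N .
\]
Since $\|h-H_j\|\le C(\eps(1+s))^{D+1}$ and $\eps R\le1$,
\begin{equation}\label{rem}
\int\chi(1+s)^2\|h-H_j\|^2\le C(\eps^{2D+2}+R^{2-n})\log R .
\end{equation}

\begin{lemma}\label{low}
$(\eps^{2D+2}+R^{2-n})\log R=o(a^2)$.
\end{lemma}

We finish the proof of the theorem first, and then prove this lemma.

\pf{Step 2. The dilation identity.} Test \eqref{trace} with $\chi z$. Since $z$ is in the kernel of $\mathfrak b$,
\begin{multline}\label{poh}
\int\chi z\,d\N=\int\chi z\Big(J(\gamma_h)-\frac n2\Big)+\int(I-e^{-h})(\nabla\psi,\nabla(\chi z))\\
+\int\langle\nabla\chi,\psi\nabla z-z\nabla\psi\rangle .
\end{multline}
By the definition of $a$, $\int\chi|\nabla\psi|^2+\int_{s<1}\psi^2\le Ca^2$. As $\chi$ is nonincreasing in $s$, Hardy's inequality along rays gives $\int\chi\psi^2\le Ca^2$. So the terms containing $\nabla\chi$ are $O(aR^{(2-n)/2})$. By \eqref{J1}, $\int\chi zJ_1(h)=O(R^{2-n})$. By Lemma \ref{low}, these quantities and \eqref{rem} are all $o(a^2)$.

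We may assume that $H_j/a\to H$, a normal polynomial. On compact sets $\theta e^{3u}=\theta\eps^3V^3(1+o(1))$, so $\theta\eps^3\le Ca^2$, and we may assume that $n\theta\eps^3/a^2\to\beta_0\ge0$. On compact sets $\psi$ solves a linear elliptic boundary problem with smoothly convergent coefficients and data $O(a)$. Thus $\psi/a\to\phi$ in $C^\infty_{loc}$, where $\phi\in W^{1,2}$ solves \eqref{lin}.

Put $E=\dot A(H,\phi)$. For a small symmetric matrix $B$ with trace-free part $\mathring B$,
\[
F(\tfrac12I+B)=\tfrac12+\tfrac1n\tr B-\tfrac{k-1}{n(n-1)}|\mathring B|^2+O(|B|^3).
\]
Hence $\rho/a^2\to\frac{k-1}{n-1}|E|^2+\beta_0V^3$ locally, and this limit is integrable by Fatou's lemma. Let $m_\infty\ge0$ be the mass of the measures $a^{-2}\chi\,d\N$ which escapes to $\infty$. Dividing \eqref{poh} by $a^2$ and using Lemma \ref{Q}, we obtain
\begin{equation}\label{fin}
m_\infty+\beta_0\int zV^3+\frac{k-1}{n-1}\int z|E|^2=\mathcal B(H,\phi)=-2Q(H,XH).
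\end{equation}
The second term is absent if $\beta_0=0$, and positive otherwise. Indeed, $z$ is odd under the isometry $y\mapsto(1+c^2)y/s^2$, and $V$ increases along rays.

If $H\ne0$, \eqref{fin} contradicts Lemma \ref{sign}. If $H=0$, then $\phi$ lies in the kernel of $\mathfrak b$, and the normalization at the origin gives $\phi=0$. So \eqref{fin} gives $m_\infty=\beta_0=0$. But then $b^2+\int\chi\,d\N=o(a^2)$, contrary to the definition of $a$. \done

\pf{Proof of Lemma \ref{low}.} Choose exponents with
\[
\max\{n/k-2,0\}<\kappa<n-2,\qquad\frac{n\kappa}{\kappa+2}<q<n-2,
\]
as follows. If $n\le2k+7$, take $\kappa$ near its lower bound. Then $n\kappa/(\kappa+2)$ is near $\max\{n-2k,0\}$, so we can arrange $\kappa<4$ and $q<2D+2$. If $n\ge2k+8$, take $\kappa=n-3$; in this case $D=3$, and \eqref{hyp} gives $b\ge\eps^3/C$. In both cases it suffices to show that $a^2\ge R^{-q}$ for large $j$. Suppose instead that $a^2\le R^{-q}$ along a subsequence.

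\pf{Step 1. A conservation law.} Let $\hat A=e^{h/2}\gamma_h^{-1}A_{\hat g}e^{-h/2}$. This symmetric matrix lies in $\Gamma_k$ and has trace $e^{-2\psi}(\frac n2+\rho)$. Define
\[
d\mathfrak m=(\tr\hat A+|\nabla\psi|^2+|\psi|)\,dv+\N_1\,dS,\qquad m(t)=t^{n-2}\,\mathfrak m\{t\le s\le2t\}.
\]
Then $d\mathfrak m\le C(d\N+dv)$.

Test the identity $\tr\hat A+\frac{n-2}2|\nabla\psi|^2_{\gamma_h}=\Delta_{\gamma_h}\psi+J(\gamma_h)$ with the square of a cutoff on the annulus $s\sim t$. This bounds the integrals of $\tr\hat A+|\nabla\psi|^2$, and of $ce^{-\psi}$ on the boundary, by $Ct^{2-n}$. By the Poincar\'e and trace inequalities on successive annuli, the means of $|\psi|$ on the annulus and on its flat face are $O(\log2t)$. Hence $m(t)\le C$ for $1\le t\le R/4$.

For $s\ge1$ the transformation law of the Schouten tensor gives
\begin{multline}\label{dotA}
\dot A(h,\psi)=\hat A+\big(\tfrac12|\nabla\psi|^2I-\nabla\psi\otimes\nabla\psi\big)+(\psi-\tfrac12)I\\
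+O\big(\|h\|(1+|\hat A|+|\nabla\psi|^2)+s\|h\||\nabla\psi|+s^2\|h\|^2\big).
\end{multline}
Consider the matrix-valued measures
\[
B=\dot A(h,\psi)\,dv+\N_1\,\nu\otimes\nu\,dS,\qquad T=(\tr B)I-B .
\]
By the linearized Bianchi identity, $T$ is divergence free in $\Omega$. For $Y$ tangent to $\partial\Omega$, the Codazzi equation gives $\dot A(\nu,Y)=Y\N_1$. Therefore $\int\langle T,\nabla Y\rangle=0$ for every compactly supported $Y$ tangent to the boundary.

Take $Y=s^\alpha\eta(s)X$ with $\alpha=n-2-\kappa$, and write $e=X/|X|$. We get
\begin{equation}\label{cons}
\int s^\alpha\eta\,\big[(n-1)z\tr B-\alpha T(e,e)\big]=\int s^{\alpha+1}\eta'\,T(e,e).
\end{equation}
We estimate the bracket term by term in \eqref{dotA}, recalling that $z\to1$. For $\hat A$ use Lemma \ref{alg}(c) and $\alpha<n-n/k$. The gradient term has trace $\frac{n-2}2|\nabla\psi|^2$ and contributes between $\frac{n-3}2|\nabla\psi|^2$ and $\frac{n-1}2|\nabla\psi|^2$ to $T(e,e)$; here use $\alpha<n-2$. The terms $\psi_+I$ and $\N_1\nu\otimes\nu$ contribute positively. Finally $\psi_-\le\delta\tr\hat A+C_\delta$ for any $\delta>0$. Thus, for $s$ large and $r_0$ small,
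\begin{align*}
(n-1)z\tr B-\alpha T(e,e)&\ge C^{-1}d\mathfrak m-C(1+s^2\|h\|^2)\,dv,\\
T(e,e)&\ge-C\|h\|\,d\mathfrak m-C(1+|\psi|+s^2\|h\|^2)\,dv,\\
|B|&\le C\,d\mathfrak m+C(1+s^2\|h\|^2)\,dv .
\end{align*}

Fix a small $r>0$ and put $s_1=R^{q/n}$. Let $\eta$ increase from $0$ to $1$ on $[s_1,2s_1]$ and decrease to $0$ on $[2rR,4rR]$. Since $a^2\le s_1^{-n}$, we have $m(s_1)\le Cs_1^{-2}$. By the choice of $q$, $R^\kappa s_1^{-\kappa-2}\to0$. So \eqref{cons}, multiplied by $(rR)^\kappa$, gives
\begin{equation}\label{it}
m(rR)\le Cr^2m(2rR)+C(rR)^\kappa\int_{s_1}^{4rR}t^{-\kappa-1}\max_{s=t}\|h\|^2\,dt+o(1).
\end{equation}
In the variable $x=y/R$, $h$ converges smoothly to some $h_\infty$. Suppose that $h_\infty=O(|x|^d)$ with $d\ge2$. If $n\le2k+7$, then $\kappa<4$, and by dominated convergence the integral term in \eqref{it} has limit $O(r^{2d})$. Otherwise $\|h\|\le Cbs^3$ and $\kappa>6$, so that term is at most $CR^\kappa s_1^{6-n-\kappa}\to0$.

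Hence the bounded function $\bar m(r)=\limsup_jm(rR)$ satisfies $\bar m(r)\le Cr^2\bar m(2r)+Cr^{2d}$. Iterating $d$ times,
\begin{equation}\label{decay}
\bar m(r)\le Cr^{2d}.
\end{equation}

\pf{Step 2. Vanishing of the Weyl tensor.} The metrics $R^2\gamma/4$ converge to the flat metric $d\tilde x^2$, where $\tilde x=x/|x|^2$. After subtracting constants of size $O(\log R)$, $\psi$ converges weakly in $W^{1,2}_{loc}$ to a function $\psi_\infty$ defined for large $|\tilde x|$. In the boundary case, extend $h_\infty$ and $\psi_\infty$ by even reflection.

Let $B_\infty$ be the linearized Schouten tensor of $(h_\infty,\psi_\infty)$ at the flat metric, in the sense of distributions. It is the limit of the rescaled measures $B$; the boundary part of $B$ accounts for the jump of the normal derivative. By \eqref{decay},
\begin{equation}\label{Binf}
\int_{t\le|\tilde x|\le2t}\big(|B_\infty|+|\nabla\psi_\infty|^2\big)\le Ct^{n-2-2d}.
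\end{equation}
After adding a constant to $\psi_\infty$, the mean of $|\psi_\infty|$ on this annulus is $O(t^{-d})$.

Suppose that $2d\le n-2$, so that $n\ge6$, and let $H$ be the term of degree $d$ of $h_\infty$. As $t\to\infty$, a subsequence of $t^d(h_\infty,\psi_\infty)(t\tilde x)$ converges to a pair $(H,\phi)$. By \eqref{Binf}, its linearized Schouten tensor vanishes. Its linearized curvature tensor therefore equals $\dot W(H)$, which by the Bianchi identity is divergence free and harmonic. Being rational, $\dot W(H)$ has these properties on all of $\R^n\setminus\{0\}$.

Its components are homogeneous in $\tilde x$ of degree $-d-2\in[2-n,0)$. So it is a constant tensor times $|\tilde x|^{2-n}$, and being divergence free, it vanishes. By conformal invariance and Lemma \ref{chart}(b), $H=0$. We may thus replace $d$ by $d+1$, and by induction assume that $2d>n-2$.

\pf{Step 3. The mass.} The pointed manifolds $(M,\delta_j^{-2}g,p_j)$ converge to $M$, up to scale, or to a Euclidean half space with an interior base point. Let $G$ be the Neumann Green function of the limit, with pole at the base point. Write the metric it defines as $e^{-2\psi_G}|x|^{-4}e^{h_\infty}$, normalized so that $\psi_G\to0$ at the pole. Its mass is positive, by Lemma \ref{pmt}(a) or, in the half space, by the method of images.

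Suitable multiples of $e^{-(n-2)u_j/2}$ are Neumann supersolutions of the conformal Laplacian, because $J(\hat g)>0$ and $c_j\ge0$. By the weak Harnack inequality they converge in $L^1_{loc}$ to a supersolution $w\ge0$. Near the pole $w/G=e^{(n-2)\varphi/2}$, where $\varphi=\psi_G-\psi_\infty$. The means of $\varphi$ on small annuli tend to $0$, so by Jensen's inequality those of $w/G$ have limit at least $1$. This limit is the mass of the Riesz measure of $w$ at the pole, relative to that of $G$. Hence $w\ge G$, that is, $\varphi\ge0$.

For a linearized field on an exterior region of $\R^n$, consider the flux of $T\tilde x$ through $|\tilde x|=t$. Since $\operatorname{div}(T\tilde x)=\tr T$ is half the linearized scalar curvature, this flux is half the ADM integral, as one sees by extending the field to the ball. For $(h_\infty,\psi_G)$ it therefore tends to a positive limit. For $(h_\infty,\psi_\infty)$ it tends to $0$ in the mean over $[t,2t]$, by \eqref{Binf}.

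The difference of the two fluxes is $(n-1)|S^{n-1}|\,t^{n-1}\bar\varphi'(t)$, where $\bar\varphi$ is the spherical mean of $\varphi$. Integrating from infinity gives $\bar\varphi(t)<0$ for large $t$. This contradicts $\varphi\ge0$. \done

\end{document}
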